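\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\len}{length}
\newcommand{\OO}{\mathfrak O}
\newcommand{\PP}{\mathfrak P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\St}{\mathrm{St}}

\title[Local newforms for $\GL_n(D)$]{Local newforms for irreducible representations of $\GL_n(D)$ and Godement--Jacquet integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

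\begin{abstract}
The newform theory of $\GL_n$ over a $p$-adic field is due to Jacquet--Piatetski-Shapiro--Shalika for generic representations and to Atobe--Kondo--Yasuda in general. We establish it for every inner form $\GL_n(D)$, where Whittaker models are no longer unique. For every irreducible representation we express the least level through the Godement--Jacquet conductor, and we show that the space of newforms has the dimension of a degenerate Whittaker space. For generic representations we identify the newforms with the Whittaker space, compute their Whittaker functions on the mirabolic subgroup, and describe all oldforms.
\end{abstract}

\maketitle

\section{Introduction}

A theory of local newforms answers two questions about a representation of a $p$-adic group. At which member of a given family of open compact subgroups do fixed vectors first appear, and how many are there? For generic representations, Casselman \cite{Ca} answered them for $\GL_2$, and Jacquet--Piatetski-Shapiro--Shalika \cite{JPSS} for $\GL_n$ (see also \cite{Ja}, \cite{Mat}). Reeder \cite{Re} described the oldforms, and Atobe--Kondo--Yasuda \cite{AKY} removed the genericity assumption. There are parallel theories for $\mathrm{PGSp}_4$ by Roberts--Schmidt \cite{RS}, and for unramified $\mathrm U_{2n+1}$ by Atobe--Oi--Yasuda \cite{AOY} and Cheng \cite{Ch}. In all these cases the newforms span a line.

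This paper treats the inner forms $\GL_n(D)$, where $D$ is a division algebra. Here multiplicity one already fails for $n=1$. For $n=2$ the problem was taken up by Prasad--Raghuram \cite{PR}. They developed a Kirillov theory and used it to determine the least level, and its relation to the $\epsilon$-factor, for the principal series and for a class of compactly induced cuspidal representations. To our knowledge the problem has remained open for general representations of $\GL_2(D)$, and in higher rank. We solve it for all $n$, all $D$ and all irreducible representations.

\subsection{Results for the split group}
Let $F$ be a non-archimedean local field with residue field of order $q$, and let $D$ be a central division algebra of dimension $d^2$ over $F$. Let $\OO$ be the maximal order of $D$ and $\PP=\varpi\OO$ its maximal ideal. Put $Q=q^d=|\OO/\PP|$, $G_n=\GL_n(D)$ and $K_n=\GL_n(\OO)$. For $\lambda\in\ZZ_{\ge0}^n$ and $m\ge0$ let
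\[
K_\lambda=\{k\in K_n\mid k_{ij}\equiv\delta_{ij}\bmod\PP^{\lambda_i}\text{ for all }i,j\},
\qquad K(m)=K_{(0,\dots,0,m)}.
\]
Permuting the entries of $\lambda$ replaces $K_\lambda$ by a conjugate.

By a \emph{sequence} we mean a finitely supported sequence of non-negative integers, and by a partition a non-increasing one. We put $|\lambda|=\sum\lambda_i$. We write $\lambda\prec\lambda'$ if $\lambda_i<\lambda_i'$ at the \emph{last} index where the two differ. This is a well-ordering compatible with addition. For a non-zero smooth representation $\pi$ of $G_n$, let $\lambda_\pi$ be the least partition $\lambda\in\ZZ^n_{\ge0}$ with $\pi^{K_\lambda}\ne0$. The non-zero vectors of $\pi^{K_{\lambda_\pi}}$ are the \emph{newforms}.

Fix an additive character $\psi_F$ of $F$ with conductor $\mathfrak o_F$. For irreducible $\pi$, the Godement--Jacquet factor $\epsilon(s,\pi,\psi_F)$ is a constant multiple of $q^{-a_\pi s}$ for an integer $a_\pi$.

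\begin{thm}[\cite{JPSS}, \cite{Re}, {\cite[Theorems 2.1, 2.2]{AKY}}]\label{T:split}
Suppose that $D=F$ has characteristic zero, and let $\pi$ be irreducible.
\begin{itemize}
\item[(1)] We have $|\lambda_\pi|=a_\pi$ and $\dim\pi^{K_{\lambda_\pi}}=1$. If $|\lambda|<a_\pi$, then $\pi^{K_\lambda}=0$.
\item[(2)] If $\pi$ is generic, then $\lambda_\pi=(a_\pi)$ and $\dim\pi^{K(m)}=\binom{m-a_\pi+n-1}{n-1}$ for $m\ge a_\pi$.
\end{itemize}
\end{thm}

In \cite{AKY} the entries of $\lambda$ are listed in increasing order, and $\prec$ becomes the lexicographic order. The existence of newforms is proved in these works with the functional equation of Rankin--Selberg integrals. That equation rests on the uniqueness of Whittaker models, or of their analogues for Speh representations.

\subsection{Main results of this paper}
From now on $F$ and $D$ are arbitrary, of any characteristic. For an irreducible representation $\pi$ of $G_n$ put
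\[
c_\pi=a_\pi-n(d-1).
\]

\subsubsection{Dimension formula}
The character $\psi(x)=\psi_F(\Trd(\varpi^{1-d}x))$ of $D$ is trivial on $\OO$ but not on $\PP^{-1}$. Let $N_n$ be the upper unitriangular group. For $0\le j\le n$ let $U_j\subset N_n$ consist of the matrices whose upper left block of size $n-j$ is the identity, and put $\theta_j(u)=\psi(\sum_{i>n-j}u_{i,i+1})$. Let
\[
\Lambda_j:\pi\longrightarrow\pi^{(j)}
\]
be the projection onto the $(U_j,\theta_j)$-coinvariants. We regard $\pi^{(j)}$ as a representation of $G_{n-j}$, without any normalizing twist. Put $\Wh(\pi)=\pi^{(n)}$ and $\Lambda=\Lambda_n$, and call $\pi$ \emph{generic} if $\Wh(\pi)\ne0$.

For a sequence $\mu$ with $|\mu|=n$, the iterated derivative $\pi_\mu=((\pi^{(\mu_1)})^{(\mu_2)})^{\cdots}$ is a degenerate Whittaker space of $\pi$. Let $\mu_\pi$ be the least $\mu$ with $\pi_\mu\ne0$. Thus $\mu_\pi=(n)$ exactly when $\pi$ is generic.

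\begin{thm}\label{T:main}
Let $\pi$ be an irreducible representation of $\GL_n(D)$.
\begin{itemize}
\item[(1)] If $|\lambda|<c_\pi$, then $\pi^{K_\lambda}=0$.
\item[(2)] We have $|\lambda_\pi|=c_\pi$ and $\dim\pi^{K_{\lambda_\pi}}=\dim\pi_{\mu_\pi}$.
\item[(3)] If $\pi$ is generic, then $\lambda_\pi=(c_\pi)$, and for $m\ge c_\pi$
\[
\dim\pi^{K(m)}=\binom{m-c_\pi+n-1}{n-1}\dim\Wh(\pi).
\]
\item[(4)] Suppose that the cuspidal support of $\pi$ contains no unramified character of $D^\times$, and let $k$ be the first entry of $\mu_\pi$. Then for $\lambda=\lambda_\pi+(j,0,\dots,0)$ with $j\ge0$,
\[
\dim\pi^{K_\lambda}=\binom{j+k-1}{k-1}\dim\pi_{\mu_\pi}.
\]
\end{itemize}
\end{thm}

We add some comments.
\begin{itemize}
\item[(1)] The partition $\lambda_\pi$ itself is given by \eqref{E:lambda}. Part (4) seems to be new for non-generic $\pi$ even when $D=F$.
\item[(2)] The plan of the proof comes from Cheng's paper \cite{Ch}. There a double coset decomposition handles parabolic induction, and a normalized zeta integral turns each fixed vector $v$ into a polynomial $\Xi(v)$. The functional equation bounds the degree of $\Xi(v)$ by the level minus the conductor. We run this argument with the Godement--Jacquet integral, whose $\gamma$-factor is a scalar whatever $\dim\Wh(\pi)$ is. The main new point is that the bound is \emph{attained}, so that $\deg\Xi(v)$ determines the level of $v$ (Proposition \ref{P:exact}). This is what produces newforms.
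\item[(3)] Godement--Jacquet integrals of newforms of $\GL_n(F)$ were computed in \cite{KY} and \cite{Hu}. In \cite{AKY} these integrals are used to prove (1) for cuspidal representations of $\GL_n(F)$.
\item[(4)] We use Theorem \ref{T:split} for the Iwahori-spherical factor of $\pi$, and only for that factor.
\end{itemize}

\subsubsection{Whittaker functions and oldforms}
The scalar matrices $D^\times$ normalize $K(m)$, so they act on $\pi^{K(m)}$. The stabilizer of $\theta_n$ among the diagonal matrices is isomorphic to $D^\times$ through the last entry, so $D^\times$ also acts on $\Wh(\pi)$. For $\kappa\in\ZZ^r$ put $\varpi^\kappa=\diag(\varpi^{\kappa_1},\dots,\varpi^{\kappa_r})$. For a partition $\kappa$ with at most $n-1$ parts and $v\in\pi^{K_{n-1}}$, define
\[
R_\kappa v=\sum_{h\in K_{n-1}\varpi^{-\kappa}K_{n-1}/K_{n-1}}\pi(h)v .
\]
Let $\Phi_m$ be the characteristic function of the set of matrices in $\mathrm M_n(\OO)$ with last row congruent to $(0,\dots,0,1)$ modulo $\PP^m$.

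\begin{thm}\label{T:main2}
Let $\pi$ be an irreducible generic representation of $\GL_n(D)$. Put $c=c_\pi$, and write $L(s,\pi)=\prod_{i=1}^t(1-\alpha_iq^{-s-(d-1)/2})^{-1}$ with $\alpha_i\ne0$.
\begin{itemize}
\item[(1)] The map $\Lambda:\pi^{K(c)}\to\Wh(\pi)$ is an isomorphism of representations of $D^\times$.
\item[(2)] Let $v\in\pi^{K(c)}$. For $\mathrm{Re}(s)\gg0$,
\[
\vol(K(c))^{-1}\int_{G_n}\Phi_c(g)\,|\Nrd g|_F^{s+\frac{nd-1}2}\,\pi(g)v\,dg=L(s,\pi)\,v .
\]
For every partition $\kappa$ with at most $n-1$ parts,
\[
\Lambda(\pi(\varpi^\kappa)v)=Q^{-\sum_i(\frac{n+1}2-i)\kappa_i}\,s_\kappa(\alpha_1,\dots,\alpha_t)\,\Lambda(v).
\]
\item[(3)] Let $m\ge c$. As $v$ runs over a basis of $\pi^{K(c)}$ and $\kappa$ over the partitions with at most $n-1$ parts and $\kappa_1\le m-c$, the vectors $R_\kappa v$ form a basis of $\pi^{K(m)}$.
\end{itemize}
\end{thm}

Here $s_\kappa$ is the Schur polynomial. No temperedness is assumed in (1). For $D=F$, the second formula in (2) is due to Shintani \cite{Sh}, Miyauchi \cite{Mi} and Matringe \cite{Mat}, and (3) is a form of Reeder's theorem.

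\subsection{Organization of the paper}
In \S\ref{S:groups} we describe fixed vectors in terms of lattices, and in \S\ref{S:coset} we compute them for induced representations. The relation between level and degree is proved in \S\ref{S:GJ}. In \S\ref{S:mir} we compute the zeta integrals by restricting to the mirabolic subgroup. Theorem \ref{T:main} is proved in \S\ref{S:proof} and Theorem \ref{T:main2} in \S\ref{S:proof2}.

\subsection{Notation and conventions}
Representations are smooth and complex. We write $\pi^\vee$ for the contragredient and $\times$ for normalized parabolic induction. The group $G_0$ is trivial, and $G_r$ is embedded in the upper left corner of $G_n$. Let $\val g$ be the valuation of $\Nrd g$, and put $\nu(g)=Q^{-\val g}$.

Modules over $\OO$ and $D$ are right modules. Let $V=D^n$ have standard basis $e_1,\dots,e_n$, let $V_r$ be the span of $e_1,\dots,e_r$, and let $\xi:V\to D$ be the last coordinate. The mirabolic subgroup is $P_n=\{g\in G_n\mid\xi\circ g=\xi\}$. Put $L_0=\OO^n$ and $\fA=\mathrm M_n(\OO)$. The dual lattice of $\fA$ for the pairing $\psi_F(\Trd(xy))$ is $\varpi^{1-d}\fA$.

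The \emph{tail} of a sequence $\lambda$ is $\lambda^-=(\lambda_2,\lambda_3,\dots)$. Sequences are compared first by their tails and then by their first entries. The complete symmetric polynomials are denoted by $h_j$.

\section{Finite modules and open compact subgroups}\label{S:groups}

\subsection{Finite modules}
For $\lambda\in\ZZ^n_{\ge0}$ put $M_\lambda=L_0/\varpi^\lambda L_0$. We use the theory of \cite[Chapter II]{Mac}, which applies to $\OO$ (see the remarks in \S II.1 there). Every finite $\OO$-module is isomorphic to $M_\lambda$ for a unique partition $\lambda$, its \emph{type}. The type of a proper submodule or proper quotient is strictly contained in $\lambda$, hence is $\prec\lambda$.

Let $g^\lambda_{\beta\gamma}$ be the number of submodules of $M_\lambda$ of type $\beta$ with quotient of type $\gamma$. By \cite[II (4.3)]{Mac} it depends on $\OO$ only through $Q$. It vanishes unless $|\lambda|=|\beta|+|\gamma|$ and $\beta+\gamma$ dominates $\lambda$, and it equals $1$ for $\lambda=\beta+\gamma$. In particular
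\begin{equation}\label{E:Hall}
g^\lambda_{\beta\gamma}\ne0\ \Longrightarrow\ \lambda\succeq\beta+\gamma,
\qquad\qquad g^{\beta+\gamma}_{\beta\gamma}=1 .
\end{equation}

\subsection{Level structures}
For a finite $\OO$-module $M$, let $X_M(V)$ be the set of pairs $(L,f)$, where $L\subset V$ is an $\OO$-lattice and $f:L\to M$ is a surjection. The group $G_n$ acts by $g(L,f)=(gL,f\circ g^{-1})$. There is at most one orbit, because $f$ is the direct sum of a projective cover and a zero map. Let $\pi(M)$ be the space of $G_n$-equivariant maps $X_M(V)\to\pi$, and put $\pi(\lambda)=\pi(M_\lambda)$. This space is zero if $\lambda$ has more than $n$ non-zero entries.

For $\lambda\in\ZZ_{\ge0}^n$ let $f_0:L_0\to M_\lambda$ be the projection. The stabilizer of $(L_0,f_0)$ is $K_\lambda$. We identify $\pi(\lambda)$ with $\pi^{K_\lambda}$ by evaluation at this point, and write $v(L,f)$ for the other values of $v\in\pi^{K_\lambda}$. The functor $\pi\mapsto\pi(\lambda)$ is exact.

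\section{Double coset decompositions}\label{S:coset}

For $D=F$, formula \eqref{E:Mackey} below is the Mackey decomposition of \cite{AKY}. Let $P$ be the stabilizer of $V_r$ in $G_n$, and let $U$ be its unipotent radical. To $(L,f)\in X_M(V)$ we attach the submodule $N=f(L\cap V_r)$ and the two induced points of $X_N(V_r)$ and $X_{M/N}(V/V_r)$.

\begin{lm}\label{L:orbits}
This defines a $G_r\times G_{n-r}$-equivariant bijection
\[
U\backslash X_M(V)\longrightarrow\bigsqcup_{N\subset M}X_N(V_r)\times X_{M/N}(V/V_r).
\]
\end{lm}

\begin{proof}
For surjectivity, take the direct sum of the two lattices and lift the second map to $M$. Now suppose that $(L,f)$ and $(L',f')$ have the same image. Choose a basis of their common projection to $V/V_r$, and lift it to elements $b_i\in L$ and $b_i'\in L'$. Then $f(b_i)-f'(b_i')\in N$. After changing $b_i'$ by an element of $L'\cap V_r$ we have $f(b_i)=f'(b_i')$. The element of $U$ that sends each $b_i$ to $b_i'$ carries $(L,f)$ to $(L',f')$.
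\end{proof}

For $\pi\ne0$ of finite length put
\[
H_\pi(T)=\sum_{j\ge0}\dim\pi(\lambda_\pi+(j,0,\dots))\,T^j .
\]

\begin{cor}\label{C:product}
Let $\pi=\pi_1\times\pi_2$, with $\pi_1,\pi_2$ non-zero and of finite length. For every partition $\lambda$,
\begin{equation}\label{E:Mackey}
\dim\pi(\lambda)=\sum_{\beta,\gamma}g^\lambda_{\beta\gamma}\,\dim\pi_1(\beta)\,\dim\pi_2(\gamma).
\end{equation}
Moreover $\lambda_\pi=\lambda_{\pi_1}+\lambda_{\pi_2}$ and $H_\pi=H_{\pi_1}H_{\pi_2}$.
\end{cor}

\begin{proof}
By Frobenius reciprocity, $\pi(M)$ is the space of $P$-equivariant maps from $X_M(V)$ to an unramified twist of $\pi_1\otimes\pi_2$. Lemma \ref{L:orbits} gives \eqref{E:Mackey}. By \eqref{E:Hall}, a non-zero term has
\[
\lambda\succeq\beta+\gamma\succeq\lambda_{\pi_1}+\lambda_{\pi_2}.
\]
Suppose that $\lambda^-=\lambda_{\pi_1}^-+\lambda_{\pi_2}^-$. Comparing tails gives $\beta^-=\lambda_{\pi_1}^-$ and $\gamma^-=\lambda_{\pi_2}^-$. Comparing sizes then gives $\lambda=\beta+\gamma$, so $g^\lambda_{\beta\gamma}=1$. Both remaining assertions follow.
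\end{proof}

\section{Godement--Jacquet integrals}\label{S:GJ}

\subsection{Local factors}\label{SS:factors}
We use the variable $Y=q^{-s-(nd-1)/2}$. The substitution $s\mapsto1-s$ becomes $Y\mapsto(Q^nY)^{-1}$. Let $\pi$ be irreducible. We recall the following from \cite{GJ}.

\begin{itemize}
\item[(G1)] (\cite[Theorem 3.3]{GJ}.) Let $\Phi\in C_c^\infty(\mathrm M_n(D))$, with Fourier transform $\hat\Phi$ for $\psi_F\circ\Trd$, and let $\phi$ be a matrix coefficient of $\pi$. The expressions
\[
\frac1{L(s,\pi)}\int_{G_n}\Phi(g)\phi(g)Y^{\val g}dg,\qquad
\frac1{L(1-s,\pi^\vee)}\int_{G_n}\hat\Phi(g)\phi(g^{-1})(Q^nY)^{-\val g}dg
\]
converge for small and for large $|Y|$ respectively, and are Laurent polynomials in $Y$. The second equals $CY^{a_\pi}$ times the first, where $C\ne0$ does not depend on $\Phi$ or $\phi$. The polynomial $L(s,\pi)^{-1}$ in $Y$ has constant term $1$, and $a_{\pi^\vee}=a_\pi$.
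\item[(G2)] (\cite[Theorem 3.4, Corollary 3.6]{GJ}.) Let $\pi$ be a subquotient of a product of irreducible representations $\pi_i$. Then the $\gamma$-factor of $\pi$ is the product of those of the $\pi_i$, and $L(s,\pi)^{-1}$ divides $\prod L(s,\pi_i)^{-1}$. The two polynomials are equal if the product is irreducible.
\item[(G3)] (\cite[\S\S4, 5, 7]{GJ}.) A cuspidal representation has $L$-factor $1$, unless it is an unramified character of $D^\times$. Let $\St_l(\alpha)$ be the unramified twist of the Steinberg representation of $G_l$ whose normalized minimal Jacquet module is $\chi_1\otimes\dots\otimes\chi_l$ with $\chi_i(\varpi)=\alpha Q^{i-1}$. Then
\[
L(s,\St_l(\alpha))=(1-\alpha q^{-s-(d-1)/2})^{-1},\qquad a_{\St_l(\alpha)}=ld-1,\qquad c_{\St_l(\alpha)}=l-1 .
\]
\end{itemize}

The order of the $\gamma$-factor at $Y=0$ is $a_\pi+\deg L(s,\pi^\vee)^{-1}$. So in the situation of (G2),
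\begin{equation}\label{E:cond}
c_\pi\ge\sum c_{\pi_i},
\end{equation}
with equality if the product is irreducible or if all $L(s,\pi_i^\vee)$ equal $1$.

\subsection{The polynomial attached to a fixed vector}
Let $\pi$ be any representation of $G_n$, let $\lambda\in\ZZ^n_{\ge0}$, and let $v\in\pi^{K_\lambda}$. Define a power series with coefficients in $\pi^{K_\lambda}$ by
\begin{equation}\label{E:Z}
Z_\lambda(Y)v=\frac1{\vol(K_\lambda)}\int_{G_n\cap(1+\varpi^\lambda\fA)}Y^{\val g}\pi(g)v\,dg
=\sum_{L}Y^{\len(L_0/L)}\,v(L,f_0|_L).
\end{equation}
The sum is over the lattices $L\subset L_0$ with $f_0(L)=M_\lambda$. The two expressions agree because $g\in1+\varpi^\lambda\fA$ means that $gL_0\subset L_0$ and $f_0\circ g=f_0$.

For irreducible $\pi$, put $\omega=\varpi^{1-d}\varpi^{-\lambda}$ and
\[
\Xi(v)=L(s,\pi)^{-1}Z_\lambda(Y)v,\qquad
Av=\int_{K_n}\psi_F(\Trd(k\omega))\,\pi(k^{-1})v\,dk .
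\]

\begin{prop}\label{P:bound}
$\Xi(v)$ is a polynomial in $Y$ with constant term $v$ and degree at most $|\lambda|-c_\pi$. Its coefficient of $Y^{|\lambda|-c_\pi}$ vanishes if and only if $Av=0$. In particular $\pi^{K_\lambda}=0$ if $|\lambda|<c_\pi$, and $Z_\lambda(Y)v=L(s,\pi)v$ if $|\lambda|=c_\pi$.
\end{prop}

\begin{proof}
Apply (G1) to the characteristic function $\Phi$ of $1+\varpi^\lambda\fA$. Since $\pi^{K_\lambda}$ is finite-dimensional, the power series $\Xi(v)$ is a polynomial, and its constant term is $v$.

The function $\hat\Phi$ is supported on $\fA\omega$, where it is a non-zero multiple of $\psi_F\circ\Trd$. Also $\val\omega=-|\lambda|-n(d-1)$. So (G1) gives, for some $C'\ne0$ and large $|Y|$,
\[
\Xi(v)=\frac{C'\,Y^{|\lambda|-c_\pi}}{L(1-s,\pi^\vee)}\;\pi(\omega^{-1})\sum_{j\ge0}(Q^nY)^{-j}\int_{h\in\fA,\ \val h=j}\psi_F(\Trd(h\omega))\,\pi(h^{-1})v\,dh,
\]
after pairing with any vector of $\pi^\vee$. The term $j=0$ is $Av$, and $L(1-s,\pi^\vee)^{-1}$ is a polynomial in $Y^{-1}$ with constant term $1$. The assertions follow.
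\end{proof}

The operator $A$ is a finite Fourier transform, and this lets us control its kernel. Put $M=M_\lambda$, and define $\varphi_v:\Hom(L_0,M)\to\pi$ by $\varphi_v(f)=v(L_0,f)$ if $f$ is onto, and $\varphi_v(f)=0$ otherwise.

\begin{lm}\label{L:Fourier}
Let $S_0\subset M$ be a simple submodule, and suppose that $\pi(M/S)=0$ for every other simple submodule $S$. If $Av=0$, then $\varphi_v$ is invariant under translation by $\Hom(L_0,S_0)$.
\end{lm}

\begin{proof}
Identify $\Hom(L_0,M)$ with $\fA/\varpi^\lambda\fA$ by $x\mapsto f_0\circ x$. Its characters are $\chi_h(x)=\psi_F(\Trd(xh\omega))$ for $h\in\fA/\fA\varpi^\lambda$. Put $\hat\varphi(h)=\sum_x\varphi_v(x)\chi_h(x)$.

The surjections are the images of the elements $k\in K_n$, and $\varphi_v(xk)=\pi(k^{-1})\varphi_v(x)$. Hence $\hat\varphi(1)$ is a multiple of $Av$, and $\hat\varphi(k)=\pi(k)\hat\varphi(1)=0$ for all $k\in K_n$.

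Suppose that $\hat\varphi(h)\ne0$. The character $\chi_h$ depends only on the columns of $h$ with $\lambda_i>0$. These columns are linearly dependent modulo $\PP$, since otherwise we could take $h\in K_n$. The socle of $M$ is generated by the elements $e_i\varpi^{\lambda_i-1}$ with $\lambda_i>0$, and $\omega$ sends these to $e_i\varpi^{-d}$. So there is a simple submodule $S\subset M$ whose preimage in $L_0$ is mapped by $h\omega$ into $\varpi^{1-d}L_0$. For $x\in\Hom(L_0,S)$ we get $h\omega x\in\varpi^{1-d}\fA$. Thus $\chi_h$ is trivial on $\Hom(L_0,S)$.

The map $(L,\bar f)\mapsto\sum_fv(L,f)$, where $f$ runs over the surjective lifts of $\bar f:L\to M/S$, is an element of $\pi(M/S)$. If $S\ne S_0$, it vanishes. Then $\varphi_v$ sums to zero over each coset of $\Hom(L_0,S)$, which contradicts $\hat\varphi(h)\ne0$. So $\hat\varphi$ is supported on characters trivial on $\Hom(L_0,S_0)$, and Fourier inversion finishes the proof.
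\end{proof}

\subsection{The exact level}
Let $\beta$ be a partition with at most $n-1$ parts. Write $(\beta,m)=(\beta_1,\dots,\beta_{n-1},m)$, and put
\[
K_{(\beta,\infty)}=\bigcap_mK_{(\beta,m)}\subset P_n,\qquad
\pi[\beta]=\pi^{K_{(\beta,\infty)}}=\bigcup_m\pi^{K_{(\beta,m)}}.
\]
By Nakayama's lemma, the lattices in \eqref{E:Z} for $\lambda=(\beta,m)$ are the same for all $m\ge1$. So the $Z_{(\beta,m)}(Y)$ with $m\ge1$ define a single series of operators $Z(Y)$ on $\pi[\beta]$. We use it to define $\Xi$ on $\pi[\beta]$. For $v\in\pi[\beta]$, let $m(v)$ be the least integer $m\ge1$ such that $K_{(\beta,m)}$ fixes $v$.

\begin{prop}\label{P:exact}
Let $\pi$ be irreducible, and suppose that $\pi[\gamma]=0$ for all partitions $\gamma\prec\beta$. Then every non-zero $v\in\pi[\beta]$ satisfies $m(v)\ge\beta_1$ and
\[
m(v)+|\beta|=c_\pi+\deg\Xi(v).
\]
\end{prop}

\begin{proof}
Put $m=m(v)$ and $M=M_\beta\oplus\OO/\PP^m$. If $m<\beta_1$, then $(\beta,m)$ is a permutation of $(\gamma,\beta_1)$ for some $\gamma\prec\beta$, which is excluded. So $m\ge\beta_1$.

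Let $S_0$ be the socle of the summand $\OO/\PP^m$, and let $S$ be another simple submodule of $M$. Then $\OO/\PP^m$ embeds in $M/S$. It is a direct summand, since $M/S$ is killed by $\PP^m$. A complement is a proper quotient of $M_\beta$, so $\pi(M/S)=0$ by hypothesis.

Suppose that the formula fails. By Proposition \ref{P:bound} we have $Av=0$, so $\varphi_v$ is invariant under $\Hom(L_0,S_0)$. If $m\ge2$, then $f_0\circ k-f_0\in\Hom(L_0,S_0)$ for all $k\in K_{(\beta,m-1)}$. Hence this group fixes $v$, contrary to the choice of $m$. If $m=1$, then $f_0+\Hom(L_0,S_0)$ contains a map that is not onto. Hence $v=\varphi_v(f_0)=0$, again a contradiction.
\end{proof}

\section{Restriction to the mirabolic subgroup}\label{S:mir}

\subsection{Derivatives}
For every $j$, the group $G_j$ acts transitively on the non-trivial characters of $D^j$, and the stabilizer of $x\mapsto\psi(x_j)$ is $P_j$. This is all that the construction of \cite[\S\S3.2, 3.5]{BZ2} requires. Thus every representation $\pi$ of $G_n$ has a filtration
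\[
\pi=\mathcal F_1\supset\dots\supset\mathcal F_n\supset\mathcal F_{n+1}=0
\]
by $P_n$-submodules, such that $v\mapsto(p\mapsto\Lambda_j(\pi(p)v))$ induces an isomorphism
\begin{equation}\label{E:BZ}
\mathcal F_j/\mathcal F_{j+1}\cong I_j:=\ind_{G_{n-j}U_j}^{P_n}(\pi^{(j)}\otimes\theta_j).
\end{equation}
Here $\ind$ is unnormalized compact induction. In particular $\mu_\pi$ exists when $\pi\ne0$. For $n\ge1$ its first entry is positive, since deleting an initial zero makes a sequence smaller.

Whittaker spaces of representations of finite length are finite-dimensional, and $\dim\Wh$ is multiplicative under $\times$ (see \cite{BH}, \cite{HV}). So derivatives preserve finite length, and the geometric lemma gives
\begin{equation}\label{E:Leibniz}
\dim(\pi_1\times\pi_2)_\mu=\sum_{\mu'+\mu''=\mu}\dim(\pi_1)_{\mu'}\,\dim(\pi_2)_{\mu''}.
\end{equation}
Consequently $\mu_\pi$ is additive, and $\dim\pi_{\mu_\pi}$ is multiplicative, under $\times$.

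\subsection{Fixed vectors}
Let $\beta$ be a partition with at most $n-1$ parts. Then $P_n/K_{(\beta,\infty)}$ is the set $\mathcal Y_\beta$ of pairs $(L,f)\in X_{M_\beta}(V)$ such that $(f,\xi)$ maps $L$ onto $M_\beta\oplus\OO$. Fix $1\le k\le n$ and put $r=n-k$. The $K_{(\beta,\infty)}$-fixed vectors of $I_k$ are the $G_rU_k$-equivariant maps
\[
w:\mathcal Y_\beta\longrightarrow\pi^{(k)}\otimes\theta_k
\]
that are supported on finitely many orbits. For $\kappa\in\ZZ^{k-1}$ put $t_\kappa=\diag(1_r,\varpi^\kappa,1)$. The next lemma applies to equivariant maps with arbitrary support.

\begin{lm}\label{L:support}
\begin{itemize}
\item[(1)] If $\pi^{(k)}(f(L\cap V_r))=0$, then $w(L,f)=0$.
\item[(2)] Suppose that $\beta$ has at most $r$ parts. The points $t_\kappa(L_0,f_0)$, $\kappa\in\ZZ^{k-1}$, represent the distinct orbits on which $f(L\cap V_r)=M_\beta$. The possible values of $w$ at such a point are all vectors of $\pi^{(k)}(\beta)$ if $\kappa$ is a partition, and only $0$ otherwise.
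\end{itemize}
\end{lm}

\begin{proof}
(1) Let $g\in G_r$ fix $(L\cap V_r,f|_{L\cap V_r})$. By Lemma \ref{L:orbits}, $ug$ fixes $(L,f)$ for some $u\in U$. Since $U\subset U_k$ and $\theta_k$ is trivial on $U$, the vector $w(L,f)$ is fixed by $g$. So it lies in a space isomorphic to $\pi^{(k)}(f(L\cap V_r))$.

(2) Choose a basis $b_1,\dots,b_r$ of $L\cap V_r$ with $f(b_i)=f_0(e_i)$. Extend it to a basis of $L$ with $b_{r+i}\in e_{r+i}\varpi^{\kappa_i}+V_{r+i-1}$. The integers $\kappa_i$ depend only on the orbit, and $\kappa_k=0$. After changing $b_{r+i}$ by an element of $L\cap V_r$ we have $f(b_{r+i})=0$. The matrix with columns $b_i$ lies in $G_rU_kt_\kappa$ and carries $(L_0,f_0)$ to $(L,f)$.

The stabilizer of $t_\kappa(L_0,f_0)$ in $G_rU_k$ has image $K_\beta\times(N_k\cap tK_kt^{-1})$ in $G_r\times N_k$, where $t=\diag(\varpi^\kappa,1)$. The character $\theta_k$ is trivial on the second factor exactly when $\kappa_1\ge\dots\ge\kappa_{k-1}\ge0$.
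\end{proof}

Suppose that $\beta$ has at most $r$ parts. For $v\in\pi[\beta]$ and a partition $\kappa$ with at most $k-1$ parts, put
\[
W_v(\kappa)=Q^{\sum_i(k-i)\kappa_i}\,\Lambda_k(\pi(t_\kappa)v)\ \in\ \pi^{(k)}(\beta).
\]

\begin{cor}\label{C:model}
Suppose that $\pi^{(j)}(\gamma)=0$ for all $j\ge1$ and $\gamma\prec\beta$, and that $\pi^{(j)}(\beta)=0$ for all $j\ge1$ other than $k$. Then $\pi[\gamma]=0$ for $\gamma\prec\beta$. Moreover $v\mapsto W_v$ is an isomorphism from $\pi[\beta]$ onto the space of finitely supported $\pi^{(k)}(\beta)$-valued functions on the partitions with at most $k-1$ parts.
\end{cor}

\begin{proof}
By Lemma \ref{L:support} (1), no $I_j$ has $K_{(\gamma,\infty)}$-fixed vectors for $\gamma\prec\beta$. Likewise only $I_k$ can have $K_{(\beta,\infty)}$-fixed vectors, and these are supported on the orbits in Lemma \ref{L:support} (2). Now use \eqref{E:BZ} and exactness.
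\end{proof}

\subsection{A Pieri formula}
The following computation extends Shintani's \cite{Sh}.

\begin{lm}\label{L:Pieri}
Suppose that $\beta$ has at most $r$ parts and that $\pi^{(k)}(\gamma)=0$ for all $\gamma\prec\beta$. Let $Z'_\beta(Y)$ be the series \eqref{E:Z} for the representation $\pi^{(k)}$ of $G_r$, with $Z'_\beta=1$ if $r=0$. Then for $v\in\pi[\beta]$,
\begin{equation}\label{E:Pieri}
W_{Z(Y)v}(\kappa)=Z'_\beta(Q^kY)\sum_{\eta}Y^{|\eta|-|\kappa|}\,W_v(\eta),
\end{equation}
where $\eta$ runs over the partitions with at most $k-1$ parts such that $\eta_1\ge\kappa_1\ge\eta_2\ge\kappa_2\ge\cdots$.

If $v\in\pi^{K_n}$ and $k=n$, the same formula holds for $Z_{(0,\dots,0)}(Y)$, with $t_\kappa=\varpi^\kappa$ and with partitions having at most $n$ parts.
\end{lm}

\begin{proof}
Apply $\Lambda_k\circ\pi(t_\kappa)$ to the sum \eqref{E:Z}. By Lemma \ref{L:support} (1), only the lattices $L\subset L_0$ with $f_0(L\cap V_r)=M_\beta$ and $\xi(L)=\OO$ contribute. For such a lattice,
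\[
(L,f_0|_L)=\begin{pmatrix}g&*\\0&b\end{pmatrix}(L_0,f_0),\qquad g\in1+\varpi^\beta\mathrm M_r(\OO).
\]
We may take $b$ upper triangular, with diagonal entries $\varpi^{l_i}$, where $l_i\ge0$ and $l_k=0$, and with $b_{ij}$ in a fixed set of representatives of $\OO/\PP^{l_i}$ for $i<j$. The coset $gK_\beta$ and the matrix $b$ correspond to $L\cap V_r$ and to the projection of $L$ to $V/V_r$. Each pair $(gK_\beta,b)$ comes from exactly $|\Hom(\OO^k,\OO^r/g\OO^r)|=Q^{k\val g}$ lattices.

Put $\eta=\kappa+l$. The lattice $L$ contributes
\[
Y^{\val g+|l|}\;\prod_{i<k}\psi\bigl(\varpi^{\kappa_i}b_{i,i+1}\varpi^{-\eta_{i+1}}\bigr)\;\pi^{(k)}(g)\,\Lambda_k(\pi(t_\eta)v).
\]
This is zero unless $\eta$ is a partition. In that case the $i$-th factor of the product is a character of $b_{i,i+1}\in\OO/\PP^{l_i}$, and it is trivial exactly when $\kappa_i\ge\eta_{i+1}$. So the sum over the $b_{ij}$ is $Q^{\sum(k-i)l_i}$ if all these inequalities hold, and zero otherwise. The sum over $g$ gives $Z_\beta'(Q^kY)$. This proves \eqref{E:Pieri}. For the last assertion, drop the conditions $\xi(L)=\OO$ and $l_k=0$.
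\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Let $\rho$ be an irreducible cuspidal representation of $G_{n_\rho}$. A representation of finite length is \emph{of type $\rho$} if the cuspidal supports of its irreducible subquotients consist of unramified twists of $\rho$. It is \emph{unipotent} if this holds with $\rho$ the trivial character of $D^\times$. Derivatives preserve the type.

\subsection{Representations of ramified type}
Suppose that $\rho$ is not an unramified character of $D^\times$, and put $e=c_\rho/n_\rho$. By (G2), (G3) and \eqref{E:cond}, every irreducible representation $\pi$ of $G_n$ of type $\rho$ has $L(s,\pi)=1$ and $c_\pi=en$.

\begin{lm}\label{L:trivial}
Let $\sigma$ be a representation of $G_r$ of type $\rho$, and let $|\beta|=er$. Then $Z_\beta(Y)$ is the identity on $\sigma^{K_\beta}$.
\end{lm}

\begin{proof}
For $j>0$, the coefficient of $Y^j$ is the action of a bi-$K_\beta$-invariant function in $C_c^\infty(G_r)$. By Proposition \ref{P:bound}, this function kills every irreducible representation of type $\rho$. Its component in the corresponding Bernstein block \cite{Be} therefore kills every irreducible representation of $G_r$. By the separation lemma \cite[2.20]{BZ1} that component is zero. So the function kills $\sigma$.
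\end{proof}

\begin{prop}\label{P:ramified}
We have $e>0$. If $\pi$ is irreducible of type $\rho$, and $k$ is the first entry of $\mu_\pi$, then
\[
\lambda_\pi=e\mu_\pi,\qquad H_\pi(T)=\frac{\dim\pi_{\mu_\pi}}{(1-T)^k}.
\]
\end{prop}

\begin{proof}
We use induction on $n$, and prove $e>0$ in the first case $n=n_\rho$. Put $\beta=e\mu_\pi^-$. We claim that $\beta$ is a partition, that the hypotheses of Corollary \ref{C:model} hold for $\beta$ and $k$, and that
\begin{equation}\label{E:claim}
\dim\pi^{(k)}(\beta)=\dim\pi_{\mu_\pi}.
\end{equation}
If $n=n_\rho$, then $\pi$ is cuspidal and $\pi^{(j)}=0$ for $0<j<n$. So $k=n$, $\beta=0$, and the claim is clear.

Let $n>n_\rho$, so that $e>0$ is known. By the induction hypothesis and exactness, every non-zero $\sigma$ of type $\rho$ on a smaller group satisfies $\lambda_\sigma=e\mu_\sigma$ and $\dim\sigma(\lambda_\sigma)=\dim\sigma_{\mu_\sigma}$. This applies to the non-zero derivatives $\pi^{(j)}$ with $j\ge1$. Their sequences $\mu_{\pi^{(j)}}$ have different sizes, and the least of them is $\mu_{\pi^{(k)}}=\mu_\pi^-$. The claim follows.

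We have $|\beta|=e(n-k)$, so Lemma \ref{L:trivial} gives $Z'_\beta=1$ in \eqref{E:Pieri}. Let $v\in\pi[\beta]$ be non-zero, and put
\[
j(v)=\max\{\eta_1\mid W_v(\eta)\ne0\}.
\]
In \eqref{E:Pieri} we have $|\eta|-|\kappa|\le\eta_1$, with equality only if $\kappa=\eta^-$. Since $v\mapsto W_v$ is injective, $\Xi(v)=Z(Y)v$ has degree at most $j(v)$. If $\eta_1=j(v)$, the coefficient of $Y^{j(v)}$ in $W_{Z(Y)v}(\eta^-)$ is $W_v(\eta)$. Hence $\deg\Xi(v)=j(v)$, and Proposition \ref{P:exact} gives
\begin{equation}\label{E:level}
m(v)=ek+j(v).
\end{equation}

By Corollary \ref{C:model} there is a non-zero $v$ with $j(v)=0$. Therefore $ek$ is an integer with $ek\ge1$ and $ek\ge\beta_1$. So $e>0$, and $e\mu_\pi=(ek,\beta_1,\beta_2,\dots)$ is a partition with $\pi(e\mu_\pi)\ne0$. Let $\lambda$ be any partition with $\pi(\lambda)\ne0$. Then $\pi[\lambda^-]\ne0$, so $\lambda^-\succeq\beta$. If $\lambda^-=\beta$, then $\lambda_1\ge ek$ by Proposition \ref{P:bound}. Thus $\lambda_\pi=e\mu_\pi$.

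By \eqref{E:level}, the vectors fixed by $K_{(\beta,ek+j)}$ are those for which $W_v$ is supported on the partitions $\kappa$ with $\kappa_1\le j$. There are $\binom{j+k-1}{k-1}$ such partitions with at most $k-1$ parts. Together with \eqref{E:claim} this gives $H_\pi$.
\end{proof}

\subsection{Unipotent representations}\label{SS:unip}
Let $F'$ be a $p$-adic field with residue field of order $Q$. The Iwahori--Hecke algebras of $\GL_n(D)$ and $\GL_n(F')$ are both the affine Hecke algebra of $\GL_n$ with parameter $Q$. This gives an equivalence $\pi\mapsto\pi'$ between the categories of unipotent representations of the two groups, compatible with $\times$ (\cite{Bo}, \cite{BK}). It matches the characters $g\mapsto z^{\val g}$ of the two groups, and also their representations $\St_l(\alpha)$.

\begin{prop}\label{P:unip}
Let $\pi$ be irreducible and unipotent. Then $\lambda_\pi=\lambda_{\pi'}$, $|\lambda_\pi|=c_\pi$ and $\dim\pi(\lambda_\pi)=\dim\pi_{\mu_\pi}=1$. If $\pi$ is generic, then so is $\pi'$, and $\lambda_\pi=(c_\pi)$ and $H_\pi=(1-T)^{-n}$.
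\end{prop}

\begin{proof}
We have $\dim\sigma(\lambda)=\dim\sigma'(\lambda)$ and $\dim\sigma_\mu=\dim\sigma'_\mu$ when $\sigma$ is an unramified character. By \eqref{E:Mackey} and \eqref{E:Leibniz} the same holds for products of such characters. These products span the Grothendieck group of unipotent representations \cite[7.5]{Ze}, so both equalities hold for $\pi$.

By \cite[6.1, 8.1]{Ze}, $\pi'$ is a subquotient of a product of characters of groups $\GL_{l_i}(F')$ such that $\pi'_\mu\ne0$ for $\mu=\sum_i(1^{l_i})$. By \eqref{E:Leibniz}, this $\mu$ is the least sequence for the product, and the corresponding space is a line. Hence $\dim\pi_{\mu_\pi}=1$.

In view of Theorem \ref{T:split} for $\pi'$, it remains to show that $c_\pi=a_{\pi'}$. Let $\pi'$ be the Langlands quotient of a product of $t$ twisted Steinberg representations, so that $a_{\pi'}=n-t$. Then $c_\pi\ge n-t$ by \eqref{E:cond} and (G3). On the other hand $c_\pi\le|\lambda_\pi|=a_{\pi'}$ by Proposition \ref{P:bound}.
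\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Part (1) is contained in Proposition \ref{P:bound}. An irreducible representation can be written as
\begin{equation}\label{E:factor}
\pi=\pi_0\times\pi_1\times\dots\times\pi_b,
\end{equation}
where $\pi_0$ is irreducible and unipotent (possibly absent), and the other $\pi_i$ are irreducible of distinct non-unipotent types (\cite{Tad}, \cite[\S5]{MS}). Let $\pi_i$ be a representation of $G_{n_i}$.

The invariants $c_\pi$, $\lambda_\pi$ and $\mu_\pi$ are the sums of those of the factors, while $H_\pi$ and $\dim\pi_{\mu_\pi}$ are the products. This follows from \eqref{E:cond}, Corollary \ref{C:product} and \eqref{E:Leibniz}. Also $\pi$ is generic if and only if all its factors are. So (2), (3) and (4) follow from Propositions \ref{P:ramified} and \ref{P:unip}. We also obtain
\begin{equation}\label{E:lambda}
\lambda_\pi=\lambda_{\pi_0'}+\sum_{i=1}^b\frac{c_{\pi_i}}{n_i}\,\mu_{\pi_i},
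\end{equation}
where $\lambda_{\pi_0'}$ is computed from the multisegment of $\pi_0'$ in \cite[\S2.3]{AKY}. \qed

\section{Whittaker functions attached to newforms and oldforms}\label{S:proof2}

\subsection{Setup}
Let $\pi$ be irreducible and generic, and put $c=c_\pi$. By \eqref{E:factor}, \S\ref{SS:unip} and \cite[9.7]{Ze},
\begin{equation}\label{E:generic}
\pi=\St_{l_1}(\alpha_1)\times\dots\times\St_{l_t}(\alpha_t)\times\tau,
\end{equation}
where the segments $\{\alpha_i,\alpha_iQ,\dots,\alpha_iQ^{l_i-1}\}$ are pairwise unlinked, and the cuspidal support of $\tau$ contains no unramified character of $D^\times$. Put $\alpha_i^\vee=(\alpha_iQ^{l_i-1})^{-1}$. By (G2) and (G3),
\begin{equation}\label{E:L}
L(s,\pi)=\sum_{j\ge0}h_j(\alpha)\bigl(Q^{\frac{n-1}2}Y\bigr)^j,\qquad
L(s,\pi^\vee)=\sum_{j\ge0}h_j(\alpha^\vee)\bigl(Q^{\frac{n-1}2}Y\bigr)^j .
\end{equation}
So the $\alpha_i$ are those of Theorem \ref{T:main2}. An equality $\alpha_i=\alpha_jQ^{l_j}$ would make two segments adjacent, hence linked. Therefore
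\begin{equation}\label{E:unlinked}
\alpha_i\alpha_j^\vee\ne Q\qquad\text{for all }i,j.
\end{equation}
If $c\ge1$, then $t\le n-1$. We use \S\ref{S:mir} with $\beta=0$ and $k=n$. The hypothesis of Lemma \ref{L:Pieri} then holds trivially.

\subsection{Proof of Theorem \ref{T:main2} (2)}
The first formula is contained in Proposition \ref{P:bound}. For the second, define a $\Wh(\pi)$-valued linear map $\ell$ on symmetric polynomials in $n-1$ variables by $\ell(s_\kappa)=W_v(\kappa)$. If $c=0$, use $n$ variables and the last assertion of Lemma \ref{L:Pieri}.

By Pieri's rule, the coefficient of $Y^j$ on the right side of \eqref{E:Pieri} is $\ell(h_js_\kappa)$. The left side is $L(s,\pi)W_v(\kappa)$. So
\[
\ell(h_jf)=h_j\bigl(Q^{\frac{n-1}2}\alpha\bigr)\,\ell(f)
\]
for all $j$ and all symmetric polynomials $f$. The Jacobi--Trudi identity gives
\begin{equation}\label{E:Schur}
W_v(\kappa)=s_\kappa\bigl(Q^{\frac{n-1}2}\alpha\bigr)\Lambda(v),
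\end{equation}
which is the required formula. \qed

\subsection{Preliminaries on the Hecke algebra of $G_{n-1}$}
The Satake isomorphism identifies the Hecke algebra of $(G_{n-1},K_{n-1})$ with the symmetric Laurent polynomials in $z_1,\dots,z_{n-1}$. An element acts on the spherical vector of $\chi_1\times\dots\times\chi_{n-1}$ by its value at $z_i=\chi_i(\varpi)$. The characteristic function of the integral matrices with $\val=j$ corresponds to $Q^{j(n-2)/2}h_j(z)$ (\cite{Tam}, \cite{Sa}).

Put $y_i=Q^{1/2}z_i^{-1}$. Inversion on the group replaces $z$ by $z^{-1}$, so $h_j(y)$ acts on $\pi^{K_{n-1}}$ as
\begin{equation}\label{E:hj}
Q^{j(3-n)/2}\sum_{|\kappa|=j}R_\kappa .
\end{equation}

\begin{lm}\label{L:raise}
$R_\kappa$ maps $\pi^{K(m)}$ into $\pi^{K(m+\kappa_1)}$.
\end{lm}

\begin{proof}
We may assume $\kappa_1\ge1$. Put $m'=m+\kappa_1$. The group $K(m')$ is generated by $K_{n-1}$ and the matrices
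\[
\begin{pmatrix}1_{n-1}&x\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1_{n-1}&0\\x'&u\end{pmatrix},
\]
where $x$ has entries in $\OO$, $x'$ has entries in $\PP^{m'}$, and $u\in1+\PP^{m'}$. For $h\in K_{n-1}\varpi^{-\kappa}K_{n-1}$, the matrix $h^{-1}$ is integral and $h$ has entries in $\PP^{-\kappa_1}$. So the displayed matrices lie in $hK(m)h^{-1}$ and fix each term of $R_\kappa v$. The sum is fixed by $K_{n-1}$.
\end{proof}

\begin{lm}\label{L:adjoint}
Suppose that $c\ge1$. For $v\in\pi[0]$, $v'\in(\pi^\vee)^{K(c)}$ and a symmetric polynomial $f$ in $y_1,\dots,y_{n-1}$,
\[
\langle f\cdot v,v'\rangle=f(\alpha_1^\vee,\dots,\alpha_t^\vee,0,\dots,0)\,\langle v,v'\rangle .
\]
\end{lm}

\begin{proof}
The $h_j(y)$ generate the symmetric polynomials, and they preserve $\pi[0]$ by Lemma \ref{L:raise}. So we may take $f=h_j$. The coefficient of $Y^j$ in $Z(Y)v'$ is
\[
\sum_{g}\ \sum_{x\in\OO^{n-1}/g\OO^{n-1}}\pi^\vee\begin{pmatrix}g&x\\0&1\end{pmatrix}v',
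\]
where $g$ runs over the integral matrices in $G_{n-1}/K_{n-1}$ with $\val g=j$. Since $v$ is fixed by $P_n\cap K_n$, the pairing of this vector with $v$ is
\[
Q^j\sum_g\langle v,\pi^\vee(g)v'\rangle=Q^j\sum_{|\kappa|=j}\langle R_\kappa v,v'\rangle .
\]
We have $c_{\pi^\vee}=c$. By Proposition \ref{P:bound} and \eqref{E:L}, the same coefficient equals $Q^{j(n-1)/2}h_j(\alpha^\vee)v'$. Now compare with \eqref{E:hj}.
\end{proof}

\begin{lm}\label{L:kill}
Let $E(y)=\prod_{i=1}^t\prod_{l=1}^{n-1}(1-Q^{-1}\alpha_iy_l)$. Some power of $E$ maps $\pi^{K_{n-1}}$ into $\mathcal F_n$.
\end{lm}

\begin{proof}
It suffices to show that $E$ is nilpotent on $I_j^{K_{n-1}}$ for $1\le j<n$. Put $r=n-j\ge1$. As a representation of $G_{n-1}$,
\[
I_j\cong\nu^{-(j-1)/2}\pi^{(j)}\times\Gamma
\]
for a smooth representation $\Gamma$ of $G_{j-1}$. So $I_j^{K_{n-1}}$ is the tensor product of the spherical parts of the two factors. The Hecke algebra acts through that of $G_r\times G_{j-1}$, with $y_1,\dots,y_r$ belonging to $G_r$. It is therefore enough to show that $\prod_i\prod_{l\le r}(1-Q^{-1}\alpha_iy_l)$ vanishes on each spherical constituent of $\nu^{-(j-1)/2}\pi^{(j)}$, a representation of finite length.

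Such a constituent is $\nu^{1/2}\sigma$, where $\sigma$ is the first factor of a constituent of the normalized Jacquet module of $\pi$ for $G_r\times G_j$. By \eqref{E:generic} and the geometric lemma, $\sigma$ is a subquotient of
\[
\St_{r_1}(\alpha_1)\times\dots\times\St_{r_t}(\alpha_t)\times\tau_1,
\]
where $0\le r_i\le l_i$ and the cuspidal support of $\tau_1$ is part of that of $\tau$. As $\sigma$ is spherical, so is each factor. Hence all $r_i\le1$ and $\tau_1$ is absent. The Satake parameters of $\nu^{1/2}\sigma$ are thus among the $Q^{-1/2}\alpha_i$. This means that $y_1=Q\alpha_i^{-1}$ for some $i$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{T:main2} (1)}
A diagonal matrix that fixes $\theta_n$ and has last entry $z$ has entries $\varpi^{(d-1)(n-i)}z\varpi^{-(d-1)(n-i)}$. So it lies in $zK(c)$, and $\Lambda$ is $D^\times$-equivariant. By Theorem \ref{T:main} (3) it remains to prove injectivity. Let $v\in\pi^{K(c)}$ satisfy $\Lambda(v)=0$. Then $W_v=0$ by \eqref{E:Schur}.

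Suppose that $c=0$. Then $\Lambda(\pi(\varpi^\kappa)v)=0$ for all partitions $\kappa\in\ZZ^n$. The scalar matrix $\varpi$ fixes $\theta_n$, so the same holds for all non-increasing $\kappa\in\ZZ^n$. For the other $\kappa$ it holds because $v$ is fixed by $N_n\cap K_n$. By the Iwasawa decomposition, $\Lambda(\pi(g)v)=0$ for all $g\in G_n$. Since $\pi$ is irreducible and $\Lambda\ne0$, we get $v=0$.

Suppose that $c\ge1$. By Lemma \ref{L:support} (2), $v$ lies in the $P_n$-submodule
\[
\mathcal K=\{u\in\pi\mid\Lambda(\pi(p)u)=0\text{ for all }p\in P_n\}.
\]
By \eqref{E:BZ} we have $\mathcal K\cap\mathcal F_n=0$. So Lemma \ref{L:kill} gives $E^N\cdot v=0$ for some $N$. By Lemma \ref{L:adjoint},
\[
\prod_{i,j}(1-Q^{-1}\alpha_i\alpha_j^\vee)^N\,\langle v,v'\rangle=0\qquad\text{for all }v'\in(\pi^\vee)^{K(c)}.
\]
The product is non-zero by \eqref{E:unlinked}, and the pairing between the $K(c)$-fixed spaces is perfect. Hence $v=0$. \qed

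\subsection{Proof of Theorem \ref{T:main2} (3)}
The given vectors lie in $\pi^{K(m)}$ by Lemma \ref{L:raise}, and their number is $\dim\pi^{K(m)}$ by Theorem \ref{T:main} (3). We show that they are independent.

Let $v\in\pi^{K(c)}$. By Lemma \ref{L:support} (2), the function $g\mapsto\Lambda(\pi(g)v)$ on $G_{n-1}$ vanishes where $\val g<0$. Where $\val g=0$, it is supported on $N_{n-1}K_{n-1}$. Hence $\Lambda(\pi(\varpi^\eta)R_\kappa v)=0$ for $|\eta|<|\kappa|$. For $|\eta|=|\kappa|$, only the cosets in
\[
N_{n-1}\varpi^{-\eta}K_{n-1}\cap K_{n-1}\varpi^{-\kappa}K_{n-1}
\]
contribute. By the triangularity of the Satake transform \cite{Sa}, this set is empty unless $\kappa$ dominates $\eta$, and it equals $\varpi^{-\kappa}K_{n-1}$ when $\eta=\kappa$. In particular $\Lambda(\pi(\varpi^\kappa)R_\kappa v)=\Lambda(v)$.

Suppose that $\sum_\kappa R_\kappa v_\kappa=0$, with $v_\kappa\in\pi^{K(c)}$ not all zero. Among the $\kappa$ of least size with $v_\kappa\ne0$, choose one that is maximal for dominance. Applying $\Lambda\circ\pi(\varpi^\kappa)$ to the relation gives $\Lambda(v_\kappa)=0$. This contradicts part (1). \qed

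\end{document}
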